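\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Construction}[thm]{Construction}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Ffive}{\mathcal{F}_{5,\frac15(1,2,3)}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
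\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[K-unstable prime Fano $3$-folds]{K-unstable prime Fano $3$-folds with one terminal quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a deformation family of prime Fano $3$-folds of genus $5$, with a single singular point of type $\frac15(1,2,3)$, in which no member and no klt degeneration is K-semistable. We also construct K-unstable prime Fano $3$-folds of genus $7$ and $8$ with a single singular point of type $\frac12(1,1,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper asks whether the K-stability of prime Fano $3$-folds persists when terminal quotient singularities are allowed. We show that it does not, even for the general member of a family.

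We work over $\CC$. A Fano $3$-fold is a klt projective $3$-fold $X$ with $-K_X$ ample. We call it \emph{prime} if it is terminal and $\Cl(X)=\ZZ[-K_X]$. Its genus is $h^0(X,-K_X)-2$ and its degree is $(-K_X)^3$. The Calabi problem asks which Fano varieties carry a K\"ahler--Einstein metric. A necessary condition is K-semistability \cite{Ber16}.

Picard rank one does not imply K-semistability, as is shown by $\PP(1,1,1,2)$ and by Fujita's smooth examples in higher dimension \cite{Fuj17}. In these examples the anticanonical class is divisible. For prime Fano $3$-folds the known results point the other way. In each of the ten smooth families the general member is K-polystable \cite{ACC23}, and in degree at most $16$ every smooth member is K-stable \cite{AZ23}.

The same pattern has been found in the presence of quotient singularities. Cheltsov treated the general members of the $95$ families of weighted hypersurfaces of index one \cite{Che09}. After work of Kim--Okada--Won \cite{KOW23} and Sano--Tasin \cite{ST}, Campo and Okada proved K-stability for all their quasi-smooth members \cite{CO24}. Okada \cite{Oka26} and Morita \cite{Mrt26} have now extended this to all quasi-smooth Fano $3$-fold weighted complete intersections of index one. At the other end of the genus range, Malbon, Massarenti and Zucconi proved that a general prime Fano $3$-fold of genus $8$ with two $\frac12(1,1,1)$-points is K-stable \cite{MMZ24}.

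These results suggest two questions about prime Fano $3$-folds with quotient singularities. Are they all K-semistable? If not, does every deformation family contain a K-semistable member? Both answers are negative.

\begin{mainthm}
\leavevmode
\begin{enumerate}
\item[(i)] There is a deformation family $\Ffive$ of prime Fano $3$-folds of genus $5$ and degree $\frac{46}{5}$, with exactly one singular point, of type $\frac15(1,2,3)$, such that
$$
\delta(X)\leq\frac{368}{421}<1
$$
for every member $X$, and for every Fano $3$-fold $X$ which is a $\QQ$-Gorenstein degeneration of members. None of these $3$-folds is K-semistable or K\"ahler--Einstein.
\item[(ii)] For $g=7$ and $g=8$ there is a K-unstable prime Fano $3$-fold of genus $g$ with exactly one singular point, of type $\frac12(1,1,1)$.
\end{enumerate}
\end{mainthm}

Here $\delta$ is the stability threshold. To our knowledge these are the first K-unstable prime Fano $3$-folds with quotient singularities. By (i), a family of such $3$-folds can be entirely absent from the K-moduli space. By (ii), instability already occurs with the mildest quotient singularity, and in the genus studied in \cite{MMZ24}. The $3$-folds in (ii) are special members of two families of Takagi \cite{Tak02}. We do not decide the K-stability of the general members of these two families.

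We outline the argument. For (i), Serre's construction attaches a $\PP^1$-bundle $V\to\PP^2$ with a birational section $E$ to a special subscheme of length seven of the plane. After two antiflips and four flops, $E$ can be contracted to a $\frac15(1,2,3)$-point of a prime Fano $3$-fold. The model for this construction is Takagi's link from a $3$-fold of genus $8$ to a $\PP^1$-bundle \cite{Tak02}, which corresponds to six points. As in \cite{MMZ24}, we compute the volume function of $E$ on the small modifications, and we find that $E$ destabilizes. We then show that the whole link deforms with the $3$-fold.

For (ii), we run Takagi's links to the del Pezzo $3$-folds of degree $4$ and $5$ backwards, starting from a hyperplane section with a $D_5$ or $A_4$ point. A weighted blow-up of this point destabilizes. Curves on singular surfaces were used to build Fano $3$-folds of higher index by Prokhorov--Reid \cite{PR16} and Ducat \cite{Duc18}, and the $A_4$ section appears in Furushima's work on compactifications of $\CC^3$ \cite{Fur86}.

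\subsection*{Summary of the paper}
Section~\ref{Sec1} collects the valuative criterion and the local birational geometry that we need. In Section~\ref{Sec2} we construct the $3$-fold of genus $5$. In Section~\ref{Sec3} we prove part (i), and in Section~\ref{Sec4} we prove part (ii).

\section{Valuations and small modifications}\label{Sec1}

Let $X$ be a Fano $3$-fold, $f\colon Y\to X$ a projective birational morphism with $Y$ normal, and $E\subset Y$ a prime divisor. Set
$$
A_X(E)=1+\ord_E(K_Y-f^*K_X),\quad
S_X(E)=\frac{1}{(-K_X)^3}\int_0^\infty\Vol(-f^*K_X-uE)\,du,
$$
and $\delta(X)=\inf_E A_X(E)/S_X(E)$. Then $X$ is K-semistable if and only if $\delta(X)\geq1$ \cite{Fuj19,Li17,BJ20}. Moreover, by \cite{BJ20},
\begin{equation}\label{eq:basis}
S_X(E)=\lim_{m\to\infty}\ \max_{\{\sigma_i\}}\ \frac{\sum_i\ord_E(\sigma_i)}{m\,h^0(X,-mK_X)},
\end{equation}
where $mK_X$ is Cartier and $\{\sigma_i\}$ runs over the bases of $H^0(X,-mK_X)$.

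If $U$ is a terminal projective $3$-fold with $-K_U$ nef and big, Reid's formula \cite[Corollary~10.3]{Rei87} and Kawamata--Viehweg vanishing give
\begin{equation}\label{eq:RR}
h^0(U,-K_U)=\frac12(-K_U)^3+3-\sum\frac{b(r-b)}{2r}.
\end{equation}
The sum runs over the points $\frac1r(1,-1,b)$ of the basket of $U$.

The next lemma describes three standard toric modifications, together with their effect on a surface.

\begin{Lemma}\label{lem:flip}
Let $\mu\colon U\to\overline U$ be a birational morphism of normal projective $3$-folds, and let $E\subset U$ be a $\QQ$-Cartier prime divisor which is a normal surface. Assume that the exceptional locus of $\mu$ is a disjoint union of smooth rational curves $R\subset E$ in the smooth locus of $U$, each of one of the following types:
\begin{itemize}
\item[-] type $k\in\{1,2\}$: $E$ is smooth along $R$, $R^2=-k$ on $E$, and $E\cdot R=-1$;
\item[-] type $k=3$: $E$ has exactly one singular point on $R$, of type $A_1$, and $E\cdot R=-2$, $K_U\cdot R=2$.
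\end{itemize}
Then there is a small projective morphism $U^+\to\overline U$, with $U^+$ normal, on which the strict transform $E^+$ is relatively ample. Each $R$ is replaced by an irreducible curve $R^+\not\subset E^+$. Along $R^+$ the $3$-fold $U^+$ is smooth, except for one point $\frac1k(1,1,-1)$ when $k\geq2$. The surface $E^+$ is normal, and $E\dashrightarrow E^+$ is the morphism contracting exactly the curves $R$.
\end{Lemma}

\begin{proof}
We first show that $\mathcal N=N_{R/U}$ is $\OO(-1)\oplus\OO(-k)$. For $k\leq2$ the sequence $0\to\OO(-k)\to\mathcal N\to\OO(-1)\to0$ splits. For $k=3$ we have $\deg\mathcal N=-4$, and the equation of $E$ gives a map $\OO(2)=\OO_R(-E)\to\mathcal N^\vee$. This map vanishes only at the node. The zero is simple because the Hessian there is nondegenerate. Thus $\mathcal N^\vee$ is an extension of $\OO(1)$ by the subbundle $\OO(3)$, and it splits.

It follows that $H^1(T_R\otimes\Sym^\nu\mathcal N^\vee)=H^1(\mathcal N\otimes\Sym^{\nu+1}\mathcal N^\vee)=0$ for all $\nu\geq1$. For a negative normal bundle these vanishings imply that an analytic neighborhood of $R$ is isomorphic to a neighborhood of the zero section of $\mathcal N$ \cite{Gra62,HR64}.

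Let $\CC^*$ act on $\CC^4$, with coordinates $(x_0,x_1,y,z)$, with weights $(1,1,-1,-k)$. The total space of $\mathcal N$ is $\{(x_0,x_1)\neq0\}/\CC^*$. We define $U^+$ by replacing it with $\{(y,z)\neq0\}/\CC^*$. Then $R^+=\{x_0=x_1=0\}$, the chart $y=1$ is smooth, and the chart $z=1$ is $\frac1k(1,1,-1)$. Line bundles near $R$ are determined by their degree. So, with $j=-E\cdot R$, both $E$ and $E^+$ are defined by a function
$$
\varphi=\sum_{a,b\geq0}\varphi_{ab}(x_0,x_1)\,y^az^b,\qquad\deg\varphi_{ab}=a+kb-j,
$$
of weight $-j$. In particular $E^+$ is relatively ample. Hence $U^+$ is the projective variety $\Proj_{\overline U}\bigoplus_{m\geq0}\OO_{\overline U}(m\mu_*E)$.

If $k=1$, then $\varphi|_{R^+}=\varphi_{10}y+\varphi_{01}z$, which is nonzero since $E$ is smooth along $R$. If $k=2$, then $\varphi|_{R^+}=\varphi_{10}y$, and $\varphi_{10}\neq0$ since otherwise $E$ would be singular at a zero of the linear form $\varphi_{01}$. If $k=3$, then $\varphi=\varphi_{01}(x)z+\varphi_{20}y^2+\cdots$. The linear form $\varphi_{01}$ is nonzero and vanishes at the node. Nondegeneracy of the node gives $\varphi_{20}\neq0$, and $\varphi|_{R^+}=\varphi_{20}y^2$.

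In each case $E^+$ meets $R^+$ in a single point, and in an orbifold chart at this point $\varphi$ has a nonzero linear term. Therefore $E^+$ is normal and finite over $\overline U$. It is the normalization of $\mu(E)$, which is obtained from $E$ by contracting the curves $R$.
\end{proof}

\section{Seven points in the plane and a Fano $3$-fold of genus $5$}\label{Sec2}

\begin{Construction}\label{constr:V}
Let $p_1,\dots,p_6$ be distinct points of a smooth conic $C_0\subset\PP^2$, and let $L_0$ be the line through $p_5$ and $p_6$. Let $Z$ be the union of $p_1,\dots,p_5$ and of the length two subscheme of $L_0$ supported at $p_6$.

The scheme $Z$ is a local complete intersection and $H^2(\PP^2,\OO(-2))=0$. Hence some class in $\Ext^1(\I_Z(2),\OO)$ generates $\mathcal Ext^1(\I_Z(2),\OO)\cong\OO_Z$. It defines a vector bundle $\sG$ of rank two,
\begin{equation}\label{eq:serre}
0\to\OO_{\PP^2}\to\sG\to\I_Z(2)\to0.
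\end{equation}
Let $V=\Proj\Sym\sG$, let $M$ be the pull-back of a line of $\PP^2$, and let $E\subset V$ be the tautological divisor given by the section of $\sG$. Then $E\cong\Bl_Z\PP^2$, and
\begin{equation}\label{eq:KV}
\Cl(V)=\ZZ E\oplus\ZZ M,\qquad -K_V\sim2E+M.
\end{equation}
We keep the letters $E,M$ for the strict transforms on any small modification $U$ of $V$, and write $E_U$ when the surface itself is meant. On each such model we set
$$
D(s)=-K_U-sE.
$$
\end{Construction}

\begin{Notation}\label{not:S}
The surface $E_V$ has one singular point, of type $A_1$, over $p_6$. Its minimal resolution $S$ is the blow-up of $\PP^2$ at $p_1,\dots,p_6$ and at the point infinitely near to $p_6$ in the direction of $L_0$. In the standard basis $h,e_1,\dots,e_7$ of $\operatorname{Pic}(S)$,
$$
E|_S=2h-\sum_{i=1}^7e_i,\qquad D(s)|_S=(5-2s)h-(2-s)\sum_{i=1}^7e_i.
$$
Let $N$ be the exceptional curve of $S\to E_V$, and $C,L$ the strict transforms of $C_0,L_0$.

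For $1\leq i\leq4$, consider the conic which is tangent to $L_0$ at $p_6$ and passes through the points $p_j$ with $j\leq4$, $j\neq i$. It is smooth, because no line meets the corresponding length five subscheme of $Z$ in length three. It differs from $C_0$, so by B\'ezout it misses $p_i$ and $p_5$. Let $Q_i\subset S$ be its strict transform. We have
$$
N=e_6-e_7,\qquad C=2h-\sum_{j=1}^6e_j,\qquad L=h-e_5-e_6-e_7,
$$
$$
Q_i=2h-e_6-e_7-\sum_{j\leq4,\ j\neq i}e_j.
$$
The curves $N,C,L$ are $(-2)$-curves and the $Q_i$ are $(-1)$-curves. These seven curves are pairwise disjoint, except that $N\cdot C=1$. Set $\lambda=\frac16(-K_S+\sum_iQ_i)$. This class is orthogonal to all seven curves, and comparing coefficients gives
\begin{equation}\label{eq:lambda}
\lambda^2=\frac16,\qquad D(0)|_S=\lambda+\frac43C+\frac23N+\frac12L.
\end{equation}
\end{Notation}

\begin{Lemma}\label{lem:S}
The surface $S$ is a weak del Pezzo surface of degree $2$, and $N,C,L$ are its only $K_S$-trivial curves. The class $\lambda$ is nef, and it is trivial only on $N,C,L,Q_1,\dots,Q_4$.
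\end{Lemma}

\begin{proof}
We have $-K_S\sim C+L+N+e_5+e_7$, and $-K_S$ has degrees $0,0,0,1,1$ on these components. So it is nef, and $K_S^2=2$. Any other $K_S$-trivial curve is disjoint from the five components. It then has degree zero with respect to $h=L+e_5+N+2e_7$, so it is one of $e_1,\dots,e_4$. These are not $K_S$-trivial. The last claim follows from the definition of $\lambda$.
\end{proof}

\begin{Proposition}\label{prop:W}
There is a small modification $V\dashrightarrow W$, centered at $C$ and $L$, such that the singularities of $W$ are one point $\frac12(1,1,1)$ and one point $\frac13(1,1,2)$. The divisor $D(s)$ is nef on $V$ for $1\leq s\leq2$ and on $W$ for $0\leq s\leq1$. The only $K_W$-trivial curves are $Q_1,\dots,Q_4$.
\end{Proposition}

\begin{proof}
The system $|D(1)|=|E+M|$ on $V$ has no base points outside $E$. By \eqref{eq:serre}, the map $H^0(\sG(1))\to H^0(\I_Z(3))=H^0(S,-K_S)$ is onto. The anticanonical system of a weak del Pezzo surface of degree $2$ is free, so $|D(1)|$ is free. The divisor $D(2)=M$ is nef as well.

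A curve not contained in $E$ has positive degree with respect to $E+M$, since the fibers of $V\to\PP^2$ have $E$-degree $1$. By Lemma~\ref{lem:S}, the contraction $V\to\overline V$ defined by $D(1)$ therefore has exceptional locus $C\sqcup L$. In particular $D(1)$ is big.

The curves $C$ and $L$ are smooth in $V$, since they map isomorphically to $C_0$ and $L_0$. The curve $L$ avoids the node of $E_V$, and $E\cdot L=-1$. The curve $C$ passes through the node, $E\cdot C=-2$, and $K_V\cdot C=2$. So $L$ and $C$ have types $2$ and $3$ in Lemma~\ref{lem:flip}. That lemma gives $W\to\overline V$ with the stated singularities, and $E_W$ is obtained from $S$ by contracting $N,C,L$.

On $W$ the divisor $D(1)$ is nef. It is trivial only on the two new curves, on which $E$ is positive. Hence $-K_W=D(1)+E$ is positive on every curve not contained in $E_W$. The pull-back of $-K_W|_{E_W}$ to $S$ is orthogonal to $N,C,L$, and differs from the class $D(0)|_S$ in \eqref{eq:lambda} by a combination of these curves. It therefore equals $\lambda$, and Lemma~\ref{lem:S} concludes the proof.
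\end{proof}

\begin{Proposition}\label{prop:X}
Let $W\dashrightarrow Y$ be the flop of $Q_1,\dots,Q_4$. Then $D(s)$ is nef on $Y$ for $-\frac15\leq s\leq0$. There is a morphism $f\colon Y\to X$ contracting $E$ to a point $P$ of a prime Fano $3$-fold $X$, which is smooth away from $P$, and
$$
K_Y=f^*K_X+\tfrac15E.
$$
\end{Proposition}

\begin{proof}
The divisor $-K_W$ is nef and big, hence semiample, and it contracts exactly the $Q_i$. These curves are disjoint from $N,C,L$ and satisfy $E\cdot Q_i=-1$. So they have type $1$ in Lemma~\ref{lem:flip}. The $3$-fold $Y$ has the same singularities as $W$, and both lie on $E_Y$, by the local equations in the proof of that lemma.

The surface $E_Y$ is obtained from $S$ by contracting all seven curves. It has Picard rank one, and $\lambda$ descends to an ample class with $-K_{E_Y}=6\lambda$. We have $D(0)|_{E_Y}=\lambda$, and $D(1)|_{E_Y}=6\lambda$ by adjunction. Hence
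\begin{equation}\label{eq:EY}
D(s)|_{E_Y}=(1+5s)\lambda.
\end{equation}
The divisor $-K_Y$ is nef. It is trivial only on the flopped curves, on which $E$ is positive. Thus $D(-\frac15)=-K_Y+\frac15E$ is nef, and it is trivial exactly on the curves of $E_Y$. Since $\rho(Y)=2$, these curves span a $K_Y$-negative extremal ray. Let $f$ be its contraction. Then $X$ is terminal and $\QQ$-factorial, $-f^*K_X=D(-\frac15)$, and $-K_X$ is ample. Finally $\Cl(X)=\Cl(V)/\ZZ E$, which is freely generated by $-K_X$ by \eqref{eq:KV}.
\end{proof}

We have obtained a Sarkisov link
$$
\begin{tikzcd}[column sep=huge]
Y\arrow[d,"f"']&W\arrow[l,dashed,"\text{four flops}"']&V\arrow[l,dashed,"\text{two antiflips}"']\arrow[d]\\
X&&\PP^2.
\end{tikzcd}
$$

\begin{Proposition}\label{prop:vol}
We have $(-K_X)^3=\frac{46}5$, and
$$
\Vol(D(s))=
\begin{cases}
\frac{46}{5}-\frac1{30}(1+5s)^3,&-\frac15\leq s\leq0,\\[1mm]
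\frac{46}{5}-\frac1{30}(1+5s)^3+4s^3,&0\leq s\leq1,\\[1mm]
3(2-s)+6(2-s)^2-3(2-s)^3,&1\leq s\leq2,\\[1mm]
0,&s\geq2.
\end{cases}
$$
\end{Proposition}

\begin{proof}
Small modifications preserve volumes, and $D(2)=M$ is not big. On each of the first three intervals the volume is $D(s)^3$, computed on $Y$, $W$ and $V$ respectively. Its derivative is $-3(D(s)|_E)^2$. On $W$, the pull-back of $D(s)|_E$ to $S$ is
$$
(1-s)\lambda-sK_S=(1+5s)\lambda-s\sum_iQ_i.
$$
Together with \eqref{eq:EY} and Notation~\ref{not:S}, this shows that $(D(s)|_E)^2$ equals
$$
\tfrac16(1+5s)^2,\qquad\tfrac16(1+5s)^2-4s^2,\qquad(5-2s)^2-7(2-s)^2
$$
on the three intervals. Integrating from $s=2$ gives the formula, and $s=-\frac15$ gives the degree.
\end{proof}

\begin{thm}\label{thm:X}
The prime Fano $3$-fold $X$ has genus $5$ and finite automorphism group. The point $P$ is of type $\frac15(1,2,3)$, and $f$ is its Kawamata blow-up.
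\end{thm}

\begin{proof}
Since $\lfloor-f^*K_X\rfloor=-K_Y$, we have $h^0(-K_X)=h^0(-K_Y)$. Proposition~\ref{prop:vol} gives $(-K_Y)^3=\frac{55}6$. So \eqref{eq:RR} on $Y$ yields
$$
h^0(-K_X)=\tfrac{55}{12}+3-\tfrac14-\tfrac13=7.
$$
The discrepancy of $E$ is $\frac15$, so the index $r$ of $P$ is divisible by $5$. By Mori's classification \cite{Mor85,Rei87}, a terminal point of index $r\geq5$ has type $cA/r$. Its basket consists of $a$ copies of $\frac1r(1,-1,b)$, with $b$ prime to $r$, and $a=1$ exactly when the point is this quotient singularity. Now \eqref{eq:RR} on $X$ reads
$$
a\cdot\frac{b(r-b)}{r}=\frac65.
$$
As $b(r-b)/r\geq\frac45$, we get $a=1$. The fraction $b(r-b)/r$ is reduced, so $r=5$ and $b\in\{2,3\}$. Thus $P$ has type $\frac15(1,2,3)$. By \cite{Kaw96}, the only terminal divisorial contraction to such a point is the weighted blow-up with weights $\frac15(1,2,3)$.

By this uniqueness $\Aut(X)$ lifts to $Y$. It then acts on $V$, which is the ample model of $D(\frac32)$, preserving $E$ and the fibration over $\PP^2$. Its image in $\Aut(\PP^2)$ permutes $p_1,\dots,p_6$, so it is finite. The kernel lies in $\Aut(\sG)/\CC^*$. This group is trivial, because $c_1(\sG)=2$ and $H^0(\sG(-1))=0$ imply that $\sG$ is stable.
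\end{proof}

\section{The K-instability of $\Ffive$}\label{Sec3}

\begin{Proposition}\label{prop:beta}
We have $A_X(E)=\frac65$ and $S_X(E)=\frac{1263}{920}$. Hence $\delta(X)\leq\frac{368}{421}$.
\end{Proposition}

\begin{proof}
The log discrepancy is given by Proposition~\ref{prop:X}. Since $-f^*K_X-uE=D(u-\frac15)$, Proposition~\ref{prop:vol} gives
$$
\int_0^\infty\Vol(-f^*K_X-uE)\,du=\frac{46}5\cdot\frac65-\frac{6^4}{600}+1+\frac{11}4=\frac{1263}{100}.
$$
It remains to divide by $\frac{46}5$.
\end{proof}

\begin{Remark}
The usual obstructions do not detect this instability. Since $\Aut(X)$ is finite, those of Futaki and Matsushima vanish. Liu's inequality $(-K_X)^3\leq64/r$ for a K-semistable Fano $3$-fold with a quotient point of order $r$ \cite{Liu18} holds too.
\end{Remark}

K-instability is a closed condition, so Proposition~\ref{prop:beta} alone says nothing about a general deformation of $X$. We need to know that the volume function does not drop. This follows from the fact that terminal flops and flips deform \cite{KM92,dFH11}, and we include the argument.

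\begin{Proposition}\label{prop:def}
Let $\sX\to T$ be a $\QQ$-Gorenstein family of Fano $3$-folds over a smooth pointed curve $(T,0)$, with $\sX_0\cong X$. Then $\delta(\sX_t)\leq\frac{368}{421}$ for very general $t\in T$.
\end{Proposition}

\begin{proof}
We replace $T$ by an \'etale neighborhood of $0$ whenever needed. Isolated quotient singularities of dimension three are rigid \cite{Sch71}, so the family is analytically trivial near $P$. The Kawamata blow-ups of the fibers therefore form a flat family $\sY\to T$, with exceptional divisor $\sE$. Set $\sD(s)=-K_\sY-s\sE$.

Say that $U\in\{Y,W,V\}$ \emph{extends} if it is the central fiber of a flat projective family $\sU\to T$ with the following properties. The total space is normal, there is a birational map $\sY\dashrightarrow\sU$ over $T$ which is an isomorphism outside subsets of codimension at least two in every fiber, and $K_\sU$ and $\sE$ are $\QQ$-Cartier. Clearly $Y$ extends.

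Let $(U,U',s_0)$ be $(Y,W,0)$ or $(W,V,1)$, and suppose that $U$ extends. We show that $U'$ extends. The divisor $D(s_0)$ defines a small contraction $U\to\overline U$. Over $\overline U$, the divisor $E$ is ample on $U$ and $-E$ is ample on $U'$.

Since $-K_U$ is nef and big, $H^1(U,mD(s_0))=0$ for all $m\geq0$. Thus the sections of the Cartier multiples of $D(s_0)$ extend to $\sU$. They define a contraction $\sU\to\overline\sU$ with central fiber $U\to\overline U$. After shrinking $T$, it is small on every fiber and $\sE$ is ample over $\overline\sU$.

By inversion of adjunction $(\sU,U)$ is plt. Over $\overline\sU$, the divisor $-K_\sU\equiv s_0\sE$ is nef and big. Hence, by \cite{BCHM10}, the relative section algebra of $-\sE$ is finitely generated. Its $\Proj$ is a small modification $\sU^+\to\overline\sU$ on which $-\sE$ is relatively ample. Both $\sE$ and $\sD(s_0)$ are $\QQ$-Cartier on $\sU^+$, and $K_{\sU^+}$ is nef over $\overline\sU$.

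Let $U^+$ be the central fiber of $\sU^+$. On a common resolution, with maps $p$ to $\sU$ and $q$ to $\sU^+$, the negativity lemma gives
$$
p^*(K_\sU+U)=q^*(K_{\sU^+}+U^+)+G,
$$
with $G$ effective and exceptional. So $(\sU^+,U^+)$ is plt, and the Cartier divisor $U^+$ is normal. Restricting the equality to the strict transform of $U$ shows that the discrepancy of any divisor with respect to $U$ is at most its discrepancy with respect to $U^+$.

A divisor on $U^+$ contracted over $\overline U$ would thus be exceptional over $U$, with discrepancy at most $0$. This is impossible because $U$ is terminal. Hence $U^+\to\overline U$ is small, with $-E$ relatively ample, and so $U^+\cong U'$. By semicontinuity $\sU^+\to\overline\sU$ is also small on the nearby fibers. Therefore $U'$ extends.

Now let $s$ be a rational number in $(-\frac15,2)\setminus\{0,1\}$. Then $D(s)$ lies in the interior of the nef cone of one of $Y,W,V$. Ampleness is open and intersection numbers are constant in flat families. Hence $\Vol(\sD(s)|_{\sY_t})=\Vol(D(s))$ for general $t$. For very general $t$ this holds for all such $s$, and by continuity for all $s\geq-\frac15$. So the divisor $\sE_t$ over $\sX_t$ has the invariants computed in Proposition~\ref{prop:beta}.
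\end{proof}

Let $\Ffive$ be the connected component containing $X$ of the moduli stack of Fano $3$-folds with terminal quotient singularities. By rigidity of the singularities, families of such $3$-folds are topologically locally trivial. Their class groups are the groups $H^2(-,\ZZ)$ of their smooth loci. So all members of $\Ffive$ are prime, of genus $5$ and degree $\frac{46}5$, with a single point $\frac15(1,2,3)$.

\begin{thm}\label{thm:A}
Let $X'$ be a member of $\Ffive$, or a Fano $3$-fold which is a $\QQ$-Gorenstein degeneration of members of $\Ffive$. Then $\delta(X')\leq\frac{368}{421}$. In particular $X'$ is not K-semistable and has no K\"ahler--Einstein metric.
\end{thm}

\begin{proof}
Deformations of terminal Fano $3$-folds are unobstructed \cite{San16}. Hence $\Ffive$ is smooth, and therefore irreducible. In $\QQ$-Gorenstein families of Fano varieties the function $\min\{1,\delta\}$ is constructible and lower semicontinuous \cite[Theorem~1.1]{BLX22}. So it takes its maximum on a dense open subset of $\Ffive$. Apply Proposition~\ref{prop:def} to a curve through $X$ which meets this subset. We find that the maximum is at most $\frac{368}{421}$. Lower semicontinuity extends the bound to degenerations. The last assertion follows from \cite{Ber16}.
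\end{proof}

\section{K-unstable Fano $3$-folds with one $\frac12(1,1,1)$-point}\label{Sec4}

The notation of this section is independent of the previous two. Fix $d\in\{4,5\}$ and set $n=9-d$. We also set
$$
(w,c)=(5,1)\ \text{ if }d=5,\qquad(w,c)=(8,3)\ \text{ if }d=4.
$$

\begin{Construction}\label{constr:Sigma}
Give the affine coordinates $x,y$ of $\PP^2$ the weights $1,3$, and let $J=(y-x^3,x^n)$. Let $S\to\PP^2$ be the sequence of $n$ blow-ups of infinitely near points along the cubic $y=x^3$ which resolves $J$. Write $h,e_1,\dots,e_n$ for the standard basis, and $A=-K_S$.

The strict transform of the cubic is an irreducible member of $|A|$, so $S$ is a weak del Pezzo surface of degree $d$. It contains the $(-2)$-curves
$$
N_i=e_i-e_{i+1}\quad(1\leq i<n),\qquad L=h-e_1-e_2-e_3.
$$
There are no others, as $\rho(S)=n+1$. The curve $L$ meets $N_3$. So the anticanonical model $\Sigma$ of $S$ has one singular point $o$, of type $A_4$ if $d=5$ and of type $D_5$ if $d=4$.

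The valuation $\ord_{N_3}$ is the monomial valuation with weights $(1,3)$. The space $H^0(S,A)$ of cubics in $J$ has the basis
$$
z_0=y-x^3,\quad z_1=xy,\quad z_2=x^2y,\quad z_3=y^2,\quad z_4=xy^2,\quad z_6=-y^3,
$$
where $z_1$ is omitted if $d=4$. The polynomial $z_i$ is homogeneous of weight $i+3$. As a section of $A$ it vanishes to order $i$ along $N_3$.

Add a coordinate $z_w$. If $d=5$, define $B\subset\PP^6$ by the vanishing of
$$
z_0z_4-z_1z_3+z_2^2,\qquad z_0z_5-z_1z_4+z_2z_3,\qquad z_0z_6-z_2z_4+z_3^2,
$$
$$
z_1z_6-z_2z_5+z_3z_4,\qquad z_2z_6-z_3z_5+z_4^2.
$$
If $d=4$, define $B\subset\PP^5$ by the vanishing of
$$
z_0z_6-z_2z_4+z_3^2+z_8^2,\qquad z_0z_8+z_2z_6+z_4^2.
$$
\end{Construction}

\begin{Lemma}\label{lem:B}
The variety $B$ is a smooth del Pezzo $3$-fold of degree $d$, and $\Sigma=B\cap\{z_w=0\}$. There is a divisorial valuation $v$ centered at $o\in B$ with log discrepancy $A_B(v)=w+1$ and with $v(z_i/z_0)=i$ for all $i$.
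\end{Lemma}

\begin{proof}
For $d=5$, the variety $B$ is the linear section of $Gr(2,5)$ given by $p_{ij}=z_{i+j-3}$ for $i<j$. It is invariant under the $\CC^*$-action in which $z_i$ has weight $i$. So it is enough to check that the tangent spaces at the fixed points have dimension three. The fixed points on $B$ are the coordinate points of $z_0,z_1,z_5,z_6$. At each of them three of the equations have independent linear parts.

For $d=4$, the discriminant of the pencil of quadrics is proportional to $t(t^5+1)$. It has six distinct roots, so $B$ is smooth. In both cases substitution shows that $\Sigma\subset B\cap\{z_w=0\}$, and equality holds by degree.

In the chart $z_0=1$, local coordinates on $B$ at $o$ are $z_1,z_2,z_3$ if $d=5$, and $z_2,z_3,z_4$ if $d=4$. Let $v$ be the monomial valuation with weights $(1,2,3)$, respectively $(2,3,4)$. Its log discrepancy is $6$, respectively $9$. The equations containing $z_0$ give the values of the other coordinates.
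\end{proof}

We also write $A$ for the hyperplane class of $B$, so that $-K_B=2A$. For a rational section $\sigma$ of $\OO_B(k)$ we set $v_B(\sigma)=v(\sigma/z_0^k)$.

\begin{Construction}\label{constr:Gamma}
Choose a general curve $\widetilde\Gamma\subset S$ and define a cycle $\Delta$ as follows:
$$
\begin{array}{lll}
d=5:&\widetilde\Gamma\in|A+h-e_1|,&\Delta=N_1+N_2+N_3+L,\\[1mm]
d=4:&\widetilde\Gamma\in|3h-e_1-e_2-e_3-e_4|,&\Delta=N_1+2N_2+3N_3+2N_4+2L.
\end{array}
$$
Both systems are free and big; the second is the pull-back of the anticanonical system of the surface with $d=5$. So $\widetilde\Gamma$ is smooth and irreducible. In both cases
\begin{equation}\label{eq:gamma}
\widetilde\Gamma+\Delta\sim2A-h,
\end{equation}
and $N_3$ has coefficient $c$ in $\Delta$.

The curve $\widetilde\Gamma$ meets a single $(-2)$-curve, once. This is $N_1$ if $d=5$ and $N_4$ if $d=4$, and it has coefficient one in the fundamental cycle of $o$. Hence the image $\Gamma\subset\Sigma$ is smooth. It has degree $7$ and genus $2$ if $d=5$, and degree $5$ and genus $1$ if $d=4$.

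Let $V=\Bl_\Gamma B$, with exceptional divisor $F$, and let $E\sim A-F$ be the strict transform of $\Sigma$. Then
$$
-K_V=2A-F=A+E,\qquad(-K_V)^3=2d+4.
$$
By \eqref{eq:gamma}, multiplying the sections $1,x,y$ of $h$ by the equation of $\widetilde\Gamma+\Delta$ gives three sections of $2A$ on $S$. They vanish along $N_3$ to orders $c$, $c+1$ and $c+3$. The space $H^0(S,2A)$ is spanned by the weighted homogeneous polynomials $z_az_b$. So these sections are restrictions of quadrics $q_0,q_1,q_3$ such that $q_i$ involves only monomials $z_az_b$ with $a+b\geq c+i$. The $q_i$ vanish on $\Gamma$, and
\begin{equation}\label{eq:vq}
v_B(q_i)\geq c+i.
\end{equation}
\end{Construction}

The following link is the one found by Takagi \cite{Tak02}. We check that it exists for our singular surface $\Sigma$.

\begin{Proposition}\label{prop:link}
There is a morphism $S\to E\subset V$ under which $F$ pulls back to $\widetilde\Gamma+\Delta$. The line bundle $-K_V$ is generated by the $q_i$ and $z_wH^0(B,A)$. There is a flop $V\dashrightarrow Y$ such that $E_Y\cong\PP^2$, and $E_Y$ can be contracted to a $\frac12(1,1,1)$-point $P$ of a prime Fano $3$-fold $X$. This $3$-fold is smooth away from $P$, and has genus $d+3$ and degree $2d+\frac92$.
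\end{Proposition}

\begin{proof}
Take a function on $\Sigma$ near $o$ which vanishes on $\Gamma$. Its divisor on $S$ has degree zero on every $(-2)$-curve $R$. So if this divisor contains a cycle $G$ with $G\cdot R>0$, then it contains $G+R$. Start from $G=\widetilde\Gamma$ and apply this successively to
$$
N_1,N_2,N_3,L\quad(d=5),\qquad N_4,N_3,N_2,N_1,L,N_3,N_2,N_4,N_3,L\quad(d=4).
$$
We obtain $\I_\Gamma\OO_S\subset\OO_S(-\widetilde\Gamma-\Delta)$. The $q_i$ show that equality holds. This gives the morphism $S\to E$, and $-K_V|_S=h$. The $q_i$ generate $-K_V$ along $E$, and $z_wH^0(B,A)$ generates it elsewhere.

The divisor $-K_V=A+E$ is positive on curves not contained in $E$. On $S$, the curves of $h$-degree zero are the $N_i$ and $e_n$. The $N_i$ are contracted by $S\to V$, because $A$ and $F$ are trivial on them. So the anticanonical contraction $V\to\overline V$ contracts only the image of $e_n$, and $E\cdot e_n=-1$. Let $Y$ be the flop. It is smooth by \cite{Kol89}.

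The sections above define a finite morphism on $\overline V$, which maps the image $\Pi$ of $E$ birationally onto a plane. Hence $\Pi\cong\PP^2$. The singular point of $\overline V$ is terminal and Gorenstein, so it is an isolated hypersurface singularity. Locally we can therefore write
$$
\overline V=\{a_1b_2=a_2b_1\}\subset\CC^4,\qquad\Pi=\{a_1=a_2=0\},
$$
where the only common zero of the functions $a_i,b_i$ is the singular point. The complete intersection $\{t_0a_i=t_1b_i,\ i=1,2\}\subset\CC^4\times\PP^1$ is a normal small modification of $\overline V$. On it the strict transform $\{t_1=0\}$ of $\Pi$ is relatively ample and isomorphic to $\Pi$. So this modification is $Y$, and $E_Y\cong\PP^2$.

We have $-K_Y|_{E_Y}=\OO(1)$, so $E|_{E_Y}=\OO(-2)$ by adjunction. As in Proposition~\ref{prop:X}, the divisor $-K_Y+\frac12E$ is nef and is trivial exactly on the curves of $E_Y$. The corresponding extremal contraction $Y\to X$ maps $E_Y$ to a $\frac12(1,1,1)$-point \cite{Mor82}, and $-K_X$ is ample. The group $\Cl(X)=(\ZZ A\oplus\ZZ E)/\ZZ E$ is generated by $-K_X$. Finally $(-K_X)^3=(-K_V)^3+\frac12$, and \eqref{eq:RR} gives the genus.
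\end{proof}

For even $m$ set
$$
R_m=H^0(X,-mK_X)=H^0\bigl(Y,-mK_Y+\tfrac m2E\bigr).
$$
Through the birational map $X\dashrightarrow B$, an element $\sigma\in R_m$ is a rational section of $-mK_B=\OO_B(2m)$. Let $v_X(\sigma)$ be its order of vanishing along $v$ as a section of $-mK_X$. Computing on a smooth model on which $v$ is a divisor, we get
\begin{equation}\label{eq:compare}
v_X(\sigma)-mA_X(v)=v_B(\sigma)-mA_B(v).
\end{equation}

\begin{Lemma}\label{lem:theta}
There is a section $\theta\in R_2$ which does not vanish at $P$, and it satisfies $v_B(\theta)\geq3c+3-w$.
\end{Lemma}

\begin{proof}
The line bundle $-2K_Y+E$ is trivial on $E_Y$, and $H^1(Y,-2K_Y)=0$. This gives $\theta$. On $E_Y=\PP^2$, the section $z_0$ of $A=-K_Y-E$ restricts to the cubic $y-x^3$, and the sections $q_0,q_1,q_3$ of $-K_Y$ restrict to $1,x,y$. So, after rescaling $\theta$, the section
$$
\theta z_wz_0-(q_0^2q_3-q_1^3)\in H^0(Y,-3K_Y)
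$$
vanishes on $E$. On $B$ it is therefore of the form $z_wG$, where $G$ is a quintic vanishing twice along $\Gamma$.

The generators of $-K_V$ in Proposition~\ref{prop:link} all have $v_B\geq c$, so $v(F)\geq c$. Hence $v_B(z_wG)\geq w+2c\geq3c+3$. By \eqref{eq:vq} we also have $v_B(q_0^2q_3-q_1^3)\geq3c+3$. The claim follows because $v_B(z_wz_0)=w$.
\end{proof}

For $k\geq3j\geq0$, let $U(k,j)$ be the space of polynomials of degree at most $k$ in the integrally closed ideal $J^j$. Thus $U(k,j)=H^0(S,jA+(k-3j)h)$. This space is graded by weight. Its \emph{total weight} is the sum of the weights of a homogeneous basis.

\begin{Lemma}\label{lem:weights}
The space $U(k,j)$ has dimension $\frac12(k^2-nj^2)+O(k+1)$ and total weight $\frac16\bigl(4k^3-n(n+3)j^3\bigr)+O(k^2)$.
\end{Lemma}

\begin{proof}
A nef divisor on $S$ has no higher cohomology. Hence there is an exact sequence of graded spaces
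$$
0\to U(k,j)\to\CC[x,y]_{\leq k}\to\CC[x,y]/J^j\to0.
$$
The middle term has the basis $x^ay^b$ with $a+b\leq k$. The last term has the basis $x^a(y-x^3)^b$ with $a+nb<nj$. In both cases the weight is $a+3b$, and it remains to integrate $1$ and $a+3b$ over the two triangles.
\end{proof}

\begin{thm}\label{thm:B}
The prime Fano $3$-fold $X$ is K-unstable. More precisely,
$$
S_X(v)-A_X(v)\geq\frac{23}{232}\ \text{ if }d=5,\qquad S_X(v)-A_X(v)\geq\frac7{100}\ \text{ if }d=4.
$$
\end{thm}

\begin{proof}
We construct a basis of $R_m$ with large values. Filter $R_m$ by the subspaces $R_m^j=H^0(Y,-mK_Y-jE)$, for $-\frac m2\leq j\leq2m$. Restriction to $E_Y$ for $j<0$, to $S$ for $0\leq j<m$, and to $\Sigma$ for $j\geq m$ embeds $R^j_m/R_m^{j+1}$ in the space in the second column below. In the last case we use that $R_m^j=z_w^jH^0(B,(2m-j)A)$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
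\text{range}&\text{target}&\text{products}&\text{lower bound for }v_B\\ \hline
-\frac m2\leq j<0&U(m+2j,0)&\theta^{-j}\mathbf q^{m+2j}&\omega+cm+(w-3-c)j\\
0\leq j<m&U(m+2j,j)&z_w^j\mathbf z^j\mathbf q^{m-j}&\omega+cm+(w-3-c)j\\
m\leq j\leq2m&U(6m-3j,2m-j)&z_w^j\mathbf z^{2m-j}&\omega+wj-3(2m-j)
\end{array}
$$
Here $\mathbf q^a$ is any monomial of degree $a$ in the $q_i$, and $\mathbf z^a$ is any monomial of degree $a$ in the $z_i$ with $i\neq w$. Each listed product lies in $R_m^j$ and restricts to a weighted homogeneous polynomial, whose weight is denoted by $\omega$. The last column follows from Lemma~\ref{lem:B}, \eqref{eq:vq} and Lemma~\ref{lem:theta}.

The products span the target in the first range, and also in the third because $\Sigma$ is projectively normal. We claim that they span it in the second range when $m-j\geq4$. Let $D=iA+(m-j)h$ with $i\geq0$. Then $H^1(S,D-A)=0$ by Kawamata--Viehweg vanishing. Also $H^2(S,D-2A)=H^0(S,A-D)^\vee=0$, because $h\cdot(A-D)<0$. The Koszul complex of the free system $|A|$ shows that
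$$
H^0(D)\otimes H^0(A)\to H^0(D+A)
$$
is onto. The claim follows by induction on $i$.

We can therefore choose a basis of $R_m$ consisting of the listed products, except for $j\in\{m-3,m-2,m-1\}$. For these three values we take arbitrary lifts. They are $O(m^2)$ regular sections on $B$, so they satisfy $v_B\geq0$. Set $s_+=\max\{s,0\}$ and
$$
\phi(s)=(1+2s)^2-ns_+^2,\qquad\psi(s)=\tfrac13\bigl(4(1+2s)^3-n(n+3)s_+^3\bigr).
$$
Put $s=j/m$ and $t=2-s$. By Lemma~\ref{lem:weights}, the sum of $v_B$ over our basis is at least $\frac12Im^4+O(m^3)$, where
$$
\begin{aligned}
I={}&\int_{-1/2}^1\Bigl(\bigl(c+(w-3-c)s\bigr)\phi(s)+\psi(s)\Bigr)\,ds\\
&+\int_0^1\Bigl(\phi(1)t^2\bigl(2w-(w+3)t\bigr)+\psi(1)t^3\Bigr)\,dt.
\end{aligned}
$$
Over $[-\frac12,1]$ we have
$$
\int\phi=\frac92-\frac n3,\qquad\int s\phi=\frac{45}{16}-\frac n4,\qquad\int\psi=\frac{27}2-\frac{n(n+3)}{12}.
$$
Since $\phi(1)=d$, the second integral in $I$ equals $\frac{d(5w-9)}{12}+9-\frac{n(n+3)}{12}$. Hence
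$$
I=\frac{19}6+\frac{29}{16}+\frac{67}6+\frac{40}3=\frac{1415}{48}\quad\text{if }d=5,
$$
$$
I=\frac{17}2+\frac{25}8+\frac{61}6+16=\frac{907}{24}\quad\text{if }d=4.
$$
We have $\dim R_m=\frac16(-K_X)^3m^3+O(m^2)$. So \eqref{eq:basis} and \eqref{eq:compare} give
$$
S_X(v)-A_X(v)\geq\frac{3I}{(-K_X)^3}-(w+1).
$$
For $d=5$ the $3$-fold $X$ has genus $8$, and the right-hand side is $\frac{1415}{232}-6=\frac{23}{232}$. For $d=4$ it has genus $7$, and the right-hand side is $\frac{907}{100}-9=\frac7{100}$.
\end{proof}

Theorems~\ref{thm:A} and~\ref{thm:B} prove the theorem stated in the introduction.

\end{document}
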